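\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\wt}{\check{\mathbf{w}}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\V}{\check{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\perf}{\operatorname{perf}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\mf}{\operatorname{mf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Log}{\operatorname{Log}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Mirror symmetry via free products]{Homological mirror symmetry for two variable invertible polynomials via free products}
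\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Habermann's theorem that the compact Fukaya category of the Milnor fibre of a two variable invertible polynomial is quasi-equivalent to the category of perfect complexes on the mirror stacky curve. Both categories are recovered from the free product of two dg-categories of matrix factorisations in one variable. Loop, chain and Brieskorn--Pham polynomials are treated together, and no higher products or Hochschild cohomology groups are computed.
\end{abstract}
\maketitle

\section{Introduction}
An $n\times n$ matrix $A=(a_{ij})$ of non-negative integers gives rise to two polynomials,
\[
\w=\sum_{i=1}^n\prod_{j=1}^n x_j^{a_{ij}},\qquad \wt=\sum_{i=1}^n\prod_{j=1}^n\check{x}_j^{a_{ji}},
\]
the second being the \emph{Berglund--H\"ubsch transpose} of the first (\cite{BH}). One says that $\w$ is \emph{invertible} when $\det A\neq0$ and each of the two has an isolated singularity at the origin. Such a $\w$ is quasi-homogeneous, say of degree $h$ with $x_i$ of weight $d_i$, and we put $d_0=h-\sum_i d_i$.

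The \emph{maximal symmetry group} $\Gamma_\w$ consists of the diagonal matrices which rescale $\w$. Let it act on a further variable $x_0$ in such a way that it rescales $\w+x_0\cdots x_n$. When $d_0>0$, one obtains a proper Deligne--Mumford stack
\[
Z_\w=\big[\big(\Spec\C[x_0,\dots,x_n]/(\w+x_0\cdots x_n)\setminus\{0\}\big)/\Gamma_\w\big].
\]
A conjecture of Lekili and Ueda (\cite{LU}) predicts that $Z_\w$ is mirror to the Milnor fibre $\V=\wt^{-1}(1)$, with the grading induced from $\C^n$. The purpose of this paper is to give a simpler proof of the following theorem of Habermann.

\begin{thm}[{\cite[Theorem 1.1]{Hab1}}]\label{main}
For every invertible polynomial $\w$ in two variables with $d_0>0$, there is a quasi-equivalence of $\Z$-graded pre-triangulated $A_\infty$-categories over $\C$,
\[
\cF(\V)\simeq\perf Z_\w.
\]
\end{thm}

\begin{rmk}
The condition $d_0>0$ is also the standing convention of \cite{Hab1}, where $Z_\w$ is defined only in this case. It excludes just the node $x^2+y^2$, for which \cite{Hab1} refers instead to the classical mirror symmetry for $\C^*$.
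\end{rmk}

Special cases of Theorem \ref{main} go back to \cite{LPer} and \cite{LP}. The proof in \cite{Hab1} starts from the equivalence for Fukaya--Seidel categories in \cite{HS}. It then locates $\cF(\V)$ in a moduli space of $A_\infty$-structures, by computing Hochschild and symplectic cohomology for each type of polynomial. A second proof is given in \cite{Hab2}, which also covers wrapped categories and smaller symmetry groups. It presents $Z_\w$ as a cycle of root stacks, extends the Auslander orders of \cite{LP} to such curves, and shows that the surface which this produces is graded symplectomorphic to $\V$.

Our point of view is closer to that of Gammage (\cite{Gam}) and of Cho, Choa and Jeong (\cite{CCJ}), who regard $\V$ as a branched cover of a line. Gammage works in all dimensions with $\Z/2$-gradings, and deforms the wrapped category of the unbranched part. Cho, Choa and Jeong obtain the potential \eqref{potential} below by counting discs in the quotient of $\V$ by its symmetries, and prove mirror symmetry for that quotient. Unbranched covers of the pair of pants were related to graded factorisations of $xyz$ in \cite{AAEKO}.

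\subsection{Strategy of proof}
The first monomial of $\wt$ is a map $\V\to\C$ which is a covering away from $0$ and $1$. The line halfway between these two points lifts to a collection of arcs. Their morphisms in the wrapped Fukaya category have a basis of alternating words in two letters $a$ and $b$, which stand for the left and right halves of a large circle.

On the B--side, write $x,y,z$ for $x_1,x_2,x_0$, and take the Koszul factorisations of the $z$-axis. Their morphisms form a Clifford algebra over $\C[z]$ on generators $a$ and $b$ with $ab+ba=-z$. Eliminating $z$, we again find a basis of alternating words.

A free product can be recognised from its cohomology, so these two observations reduce the comparison of $A_\infty$-structures to a problem in one variable, which concerns a quiver without relations. It then remains to identify $\cF(\V)$ and $\perf Z_\w$ with the Ext-finite objects in the categories generated by the arcs and by the factorisations.

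Apart from standard homological algebra, we use Orlov's theorem and the basic Floer theory of arcs on a surface, both of which are recalled below. The free product is suggested by the gluing theorems of \cite{HKK} and \cite{GPS2}, although we do not need them.

\subsection{Structure of paper}
Section \ref{sec:poly} fixes notation and recalls Orlov's theorem. Section \ref{sec:symp} describes the arcs on the Milnor fibre. In Section \ref{sec:free} we find the same free product on both sides, and in Section \ref{sec:gen} we identify the Ext-finite objects. Theorem \ref{main} is deduced in Section \ref{sec:proof}.

\subsection{Conventions}
We write $\cF\subseteq\cW$ for the compact and wrapped Fukaya categories, both closed under cones and summands. As in \cite{SeidelBook}, the shift $[1]$ lowers the phase of a graded Lagrangian by $1$. The dg-enhanced bounded derived category of coherent sheaves is denoted by $\coh$. For a collection of objects $\cA$ in a pre-triangulated category $\cC$, we write $\langle\cA\rangle$ for the thick subcategory which it generates. The thick subcategory of \emph{Ext-finite} objects is
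\[
\cC^{\fin}=\{X\in\cC\mid \dim\Hom^*(X,Y)<\infty\text{ for all }Y\in\cC\}.
\]

\section{Invertible polynomials and their gradings}\label{sec:poly}
The polynomials in Theorem \ref{main} are those of Brieskorn--Pham, chain and loop type. We write all three as
\[
\w=x^py^e+x^fy^q,\qquad \wt=\check{x}^p\check{y}^f+\check{x}^e\check{y}^q,
\]
where $p,q\geq2$, $e,f\in\{0,1\}$, and $\w\neq x^2+y^2$. The character group of $\Gamma_\w$ is
\[
L=\big(\Z\vec{x}\oplus\Z\vec{y}\oplus\Z\vec{c}\,\big)\big/\big(p\vec{x}+e\vec{y}=f\vec{x}+q\vec{y}=\vec{c}\,\big).
\]
It grades $S=\C[x,y,z]$, with $z$ in degree $\vec{z}=\vec{c}-\vec{x}-\vec{y}$. The group $G=L/\Z\vec{c}$ has order $g=pq-ef$, and we fix a set of representatives $I\subset L$ for it.

The homomorphism $L\to\mathbb{Q}$ with $\vec{c}\mapsto1$ takes $\vec{x},\vec{y},\vec{z}$ to
\[
\alpha=\frac{q-e}{g},\qquad\beta=\frac{p-f}{g},\qquad\gamma=\frac{(p-1)(q-1)-(1-e)(1-f)}{g}.
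\]
These numbers are positive and have sum $1$. None is an integer, so
\begin{align}\label{nonzero}
\vec{x},\ \vec{y}\ \text{ and }\ \vec{x}+\vec{y}\ \text{ are non-zero in }G.
\end{align}
Moreover, $g\vec{x},g\vec{y},g\vec{z}$ are the positive multiples $g\alpha\vec{c},g\beta\vec{c},g\gamma\vec{c}$ of $\vec{c}$.

The substitution $z\mapsto z-ex^{p-1}-fy^{q-1}$ is a graded automorphism of $S$, and it takes $\w+xyz$ to
\begin{align}\label{potential}
\W=(1-e)x^p+(1-f)y^q+xyz.
\end{align}

Put $\widetilde{L}=(\Z\oplus L)/\Z(2,-\vec{c}\,)$. A \emph{matrix factorisation} of $\W$ is a finitely generated free $\widetilde{L}$-graded $S$-module with an endomorphism $\delta$ of degree $(1,0)$ such that $\delta^2=\W$. These form a dg-category $\mf(S,\W)$, in which $\hom^n$ consists of the maps of degree $(n,0)$ and the differential is the graded commutator with $\delta$. The grading shifts by $(1,0)$ and $(0,l)$ are written $[1]$ and $(l)$, so that $(\vec{c}\,)=[2]$. We use the same definition over $\C[x]$ and $\C[y]$, where the potential may be zero.

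The following is Orlov's theorem for a hypersurface whose variables have positive weights and whose degree is the sum of the degrees of the variables. See \cite[Section 3]{Orlov}, and \cite[Section 3]{BFK} for dg-categories and grading groups with torsion.

\begin{thm}\label{orlov}
The homotopy category of $\mf(S,\W)$ is the quotient of the bounded derived category of finitely generated $L$-graded $S/(\W)$-modules by the perfect complexes, and there is a quasi-equivalence $\mf(S,\W)\simeq\coh Z_\w$.
\end{thm}

In particular, $\mf(S,\W)$ is closed under summands.

\section{Arcs on the Milnor fibre}\label{sec:symp}
\subsection{Graded surfaces}
Let $\Sigma$ be a compact, connected, oriented surface with non-empty boundary, graded by a line field. Its Liouville forms make up a convex set, so $\cF(\Sigma)\subseteq\cW(\Sigma)$ does not depend on which one is chosen. A closed curve has finite dimensional Floer cohomology with every Lagrangian, so $\cF(\Sigma)\subseteq\cW(\Sigma)^{\fin}$.

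By an \emph{arc} we mean a properly embedded interval. A \emph{chord} from an arc $\ell$ to an arc $\ell'$ is a non-constant path which follows the oriented boundary of $\Sigma$ from an end of $\ell$ to an end of $\ell'$. It may pass other ends, and may wind several times. A disc bounded by two (resp.\ three) arcs alternating with chords is a \emph{rectangle} (resp.\ \emph{hexagon}). We use the following standard description of the wrapped category.

\begin{thm}\label{arcs}
Suppose that finitely many disjoint graded arcs cut $\Sigma$ into rectangles and hexagons.
\begin{enumerate}[(i)]
\item The arcs generate $\cW(\Sigma)$.
\item The identities and the chords form a basis for $\Hom^*$ between the arcs. If one chord starts where another finishes, their product is their concatenation, up to sign.
\item A chord from $\ell$ to $\ell'$ has degree $1$ exactly when the gradings of $\ell$ and $\ell'$ extend to the path formed by $\ell$, the chord and $\ell'$, with its corners rounded.
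\item Up to signs and shifts, the two chords of a rectangle are inverse isomorphisms, and the three chords of a hexagon form an exact triangle.
\end{enumerate}
\end{thm}

For this description see \cite[Section 3.3]{HKK}, and for the Floer-theoretic computation see \cite[Section 4]{AAEKO} and Abouzaid's appendix to \cite{Boc}. Generation and the exact triangle are also the two-dimensional cases of \cite[Theorem 1.13 and Proposition 1.12]{GPS2}. We need one more well-known fact, and include its proof.

\begin{lem}\label{circle}
Suppose that two disjoint graded arcs $\ell,\ell'$ and two chords of degree $0$ from $\ell$ to $\ell'$ together form an embedded circle. Then some morphism $\ell\to\ell'$ has its cone in $\cF(\Sigma)$.
\end{lem}
\begin{proof}
A regular neighbourhood $N$ of the circle is an annulus. Going round the circle, one traverses one chord forwards and the other backwards, so they lie on different components of $\partial N$. For a suitable Liouville form, $N$ is therefore a Liouville subsector which corresponds to an annulus with one stop on each boundary component. The inclusion gives a functor $\cW(N)\to\cW(\Sigma)$ taking each Lagrangian to itself (\cite[Section 3]{GPS1}).

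The arcs $\ell,\ell'$ cut $N$ into discs with one stop each, so they generate $\cW(N)$ (\cite[Theorem 1.14]{GPS2}). Their only chords in $N$ are the two given ones. Thus $\cW(N)$ is the derived category of the Kronecker quiver, with $\ell,\ell'$ as the indecomposable projectives.

Take an exact core circle of $N$ which meets each arc once. It is gradable, by the rule (iii) applied to $\ell$ and $\ell'[-1]$. It is indecomposable, since its endomorphisms of degree zero are scalars. Up to shift, it is therefore an indecomposable representation of dimension vector $(1,1)$, and every such representation is the cone of a morphism $\ell\to\ell'$.
\end{proof}

\subsection{The Milnor fibre as a branched cover}
On $\V$, put $s=\check{x}^p\check{y}^f$, so that $1-s=\check{x}^e\check{y}^q$. Where $s\neq0,1$, write $(\check{x},\check{y})=(\exp\xi,\exp\eta)$. Then
\[
\sigma=p\xi+f\eta,\qquad\tau=e\xi+q\eta
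\]
are logarithms of $s$ and $1-s$. Conversely, any pair of such logarithms determines a point of $\V$. Two pairs determine the same point exactly when they differ by $2\pi i(m,n)$ with $(m,n)\in\Z(p,e)+\Z(f,q)$, that is, with $m\vec{x}+n\vec{y}=0$ in $G$. Hence $s$ is a $G$-covering over $\C\setminus\{0,1\}$.

The fibre over $0$ is empty if $e=1$, and the fibre over $1$ is empty if $f=1$. Remove from the disc $|s-\frac12|\leq1$ a small open disc about each point with empty fibre, and let $\Sigma\subset\V$ be the preimage of what is left. The rest of $\V$ consists of cylindrical ends, so $\cF(\V)=\cF(\Sigma)$.

The grading induced from $\C^2$ is given by the residue form $d\check{x}\wedge d\check{y}/d\wt$. We have $d\sigma\wedge d\tau=g\,d\xi\wedge d\eta$ and $\xi+\eta=\alpha\sigma+\beta\tau$. Up to a real constant, the residue form is therefore
\[
\Omega=\exp(\alpha\sigma+\beta\tau)\,\frac{ds}{s(1-s)}.
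\]
A grading of a curve with tangent vector $v$ is a continuous function $\phi$ such that $\Omega(v)\in\R\exp(i\pi\phi)$.

\subsection{The arcs and their chords}
Consider the vertical diameter $\operatorname{Re}s=\frac12$ of our disc. Along it, $ds/(s(1-s))$ takes imaginary values. For $l=m\vec{x}+n\vec{y}$, we may therefore define a graded lift $\ell_l\subset\Sigma$ of the diameter by
\begin{align}\label{phase}
\sigma=\Log s-2\pi im,\quad\ \tau=\Log(1-s)-2\pi in,\quad\ \phi=\tfrac12+\tfrac1\pi\operatorname{Im}(\alpha\sigma+\beta\tau),
\end{align}
where $\Log$ is the principal branch. Adding $(p,e)$ or $(f,q)$ to $(m,n)$ preserves the arc and lowers $\phi$ by $2$. Thus $\ell_l$ depends only on $l\in L$, and $\ell_{l+\vec{c}}=\ell_l[2]$. Let $\cA\subset\cW(\Sigma)$ be the full subcategory on the $\ell_l$ with $l\in I$.

The left half of the circle $|s-\frac12|=1$ runs from the top of the diameter to the bottom, and the right half runs back. We denote all lifts of the left half by $a$, and all lifts of the right half by $b$.

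\begin{lem}\label{words}
These chords are morphisms
\[
a\colon\ell_l\to\ell_{l-\vec{x}}[1],\qquad b\colon\ell_l\to\ell_{l-\vec{y}}[1].
\]
For each $l$, the alternating words $1,a,b,ab,ba,aba,\dots$ form a basis of the space $\bigoplus_{k\in I}\Hom^*(\ell_l,\ell_k)$.
\end{lem}
\begin{proof}
Go once anticlockwise round the boundary of the left half-disc, with its corners rounded. Then $\sigma$ increases by $2\pi i$ and $\tau$ is unchanged, so $a$ leads from $\ell_l$ to $\ell_{l-\vec{x}}$. The tangent vector and $s$ each turn once, while $1-s$ has winding number zero. The argument of $ds/(s(1-s))$ therefore returns to its initial value, and the continuation of $\phi$ is again given by \eqref{phase}. By Theorem \ref{arcs}(iii), $a$ has degree $1$. The same argument applies to $b$.

The chords which start on $\ell_l$ and finish on some $\ell_k$ are exactly the alternating concatenations of $a$ and $b$. In Section \ref{halves} we extend the $\ell_l$ to a collection as in Theorem \ref{arcs}, so the last claim follows from part (ii).
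\end{proof}

\begin{lem}\label{poch}
For every $l\in L$, some morphism $\ell_l\to\ell_{l+\vec{z}}$ has its cone in $\cF(\Sigma)$.
\end{lem}
\begin{proof}
Both $ab$ and $ba$ are chords of degree $0$ from $\ell_l$ to $\ell_{l-\vec{x}-\vec{y}}[2]=\ell_{l+\vec{z}}$. Between them, they visit the tops of $\ell_l,\ell_{l-\vec{y}},\ell_{l-\vec{x}-\vec{y}}$ and the bottoms of $\ell_l,\ell_{l-\vec{x}},\ell_{l-\vec{x}-\vec{y}}$. These six points are distinct by \eqref{nonzero}. The two arcs and the two chords thus form an embedded circle, and Lemma \ref{circle} applies.
\end{proof}

These circles are the lifts of the Pochhammer contour, which is the immersed curve used by Seidel in \cite{SeidelGenus2}, and subsequently in \cite{CCJ}.

\subsection{Cutting the two halves}\label{halves}
We now cut the part of $\Sigma$ over $\operatorname{Re}s\leq\frac12$ into rectangles and hexagons, using further arcs $r_l$. One end of $r_l$ will lie on the chord $a\colon\ell_{l+\vec{x}}\to\ell_l[1]$. We grade $r_l$ so that the two pieces of this chord are morphisms $\ell_{l+\vec{x}}\to r_l[1]$ and $r_l\to\ell_l$. In particular, $r_{l+\vec{c}}=r_l[2]$.

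If $e=1$, this part of $\Sigma$ is an unbranched cover of an annulus. Take the $r_l$ to be the lifts of the segment of the negative real axis which crosses that annulus. They cut the cover into hexagons, which give exact triangles
\begin{align}\label{Atriangle}
r_{l-\vec{x}}\xrightarrow{\ \rho\ }r_l\longrightarrow\ell_l\longrightarrow r_{l-\vec{x}}[1].
\end{align}
Here $\rho$ is a chord lying over the small circle about $0$.

If $e=0$, then $\check{y}^q=1-s$ and $\check{x}^p=s\check{y}^{-f}$, so this part of $\Sigma$ consists of $q$ discs, each a $p$-fold cover branched over $0$. For each disc, choose $l_0$ so that its sides are $\ell_{l_0+i\vec{x}}$ for $1\leq i\leq p$, and call the chord $a$ from $\ell_{l_0+\vec{x}}$ to $\ell_{l_0}$ \emph{distinguished}. Join the distinguished chord to the other $p-1$ chords by disjoint arcs $r_{l_0+i\vec{x}}$, where $0<i<p$. They cut the disc into $p-2$ hexagons and two rectangles. If we put $r_l=0$ for $l\in l_0+\Z\vec{c}$, we again have exact triangles \eqref{Atriangle} for all $l$, those with a zero term coming from the rectangles.

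The part of $\Sigma$ over $\operatorname{Re}s\geq\frac12$ is cut in the same way, by exchanging $(x,p,e,s,a)$ with $(y,q,f,1-s,b)$. Theorem \ref{arcs} applies to the resulting collection of arcs.

\section{Free products via matrix factorisations}\label{sec:free}
\subsection{Factorisations in one variable}
Let $\theta$ be an odd variable of degree $(-1,\vec{x})$, and put $\partial=\partial/\partial\theta$. Consider the Koszul factorisation
\[
K_x=\big(\C[x]\otimes\Lambda(\theta),\ x\partial+(1-e)x^{p-1}\theta\big)\in\mf(\C[x],(1-e)x^p).
\]
Its endomorphisms of all degrees form an $\widetilde{L}$-graded dg-algebra $E_x$. This is generated over $\C[x]$ by $\theta$ and $\partial$, with
\[
\theta^2=\partial^2=0,\quad\ \theta\partial+\partial\theta=1,\quad\ d\theta=x,\quad\ d\partial=(1-e)x^{p-1}.
\]
The element $a=\partial-(1-e)x^{p-2}\theta$ is closed of degree $(1,-\vec{x})$, and $1,a,\theta,\theta a$ is a $\C[x]$-basis of $E_x$. Hence $H^*(E_x)$ has basis $1,a$, and $a^2$ is a scalar in cohomology.

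Let $\cB_x$ be the full dg-subcategory on the $K_x(l)$ with $l\in I$. For each $l$ we have $\bigoplus_{k\in I}\hom^*(K_x(l),K_x(k))=E_x$. A basis of $H^*(\cB_x)$ is thus given by the identities and the morphisms $a\colon K_x(l)\to K_x(l-\vec{x})[1]$. Define $K_y$, $E_y$, $b$ and $\cB_y$ in the same way from $(1-f)y^q$.

We regard $\cB_x$ and $\cB_y$ as having the same set of objects $I$. Their \emph{free product} $\cB_x*\cB_y$ is their coproduct among dg-categories with this set of objects.

\begin{lem}\label{recognise}
Let $\cC$ be an $A_\infty$-category with set of objects $I$, and let $\cB_x\to\cC\leftarrow\cB_y$ be $A_\infty$-functors which are the identity on objects. Suppose that, for each $l\in I$, the alternating words in the images of $a$ and $b$ form a basis of $\bigoplus_{k\in I}\Hom^*_{\cC}(l,k)$. Then $\cC\simeq\cB_x*\cB_y$.
\end{lem}
\begin{proof}
The identities are non-zero in cohomology, so we can split $\cB_x=\C^I\oplus\overline{\cB}_x$ and $\cB_y=\C^I\oplus\overline{\cB}_y$ as complexes of bimodules over the semisimple ring $\C^I$. As a complex, the free product is the direct sum of $\C^I$ and the alternating tensor products of $\overline{\cB}_x$ and $\overline{\cB}_y$ over $\C^I$. By the K\"unneth formula, its cohomology has a basis of alternating words.

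The same holds for semi-free resolutions of $\cB_x$ and $\cB_y$, so passing to these does not change the free product up to quasi-isomorphism. After doing so, and replacing $\cC$ by a dg-model, we can represent both functors by dg-functors. Together they define a dg-functor from the free product to $\cC$, which takes a basis to a basis on cohomology.
\end{proof}

\subsection{The B--side}
Let $\theta_1,\theta_2$ be odd variables of degrees $(-1,\vec{x})$ and $(-1,\vec{y})$, with corresponding derivations $\partial_1,\partial_2$. Let $K\in\mf(S,\W)$ be $S\otimes\Lambda(\theta_1,\theta_2)$ with
\[
\delta=x\partial_1+y\partial_2+\big((1-e)x^{p-1}+yz\big)\theta_1+(1-f)y^{q-1}\theta_2.
\]
This is the Koszul factorisation which represents the module $S/(x,y)=\C[z]$ in Theorem \ref{orlov} (see \cite[Section 2]{Dyc}). Let $E$ be its $\widetilde{L}$-graded endomorphism dg-algebra, and $\cB$ the full dg-subcategory on the $K(l)$ with $l\in I$.

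\begin{lem}\label{Bfree}
There is a quasi-equivalence $\cB\simeq\cB_x*\cB_y$.
\end{lem}
\begin{proof}
In $E$ we have
\[
d\theta_1=x,\quad d\theta_2=y,\quad d(\partial_1-z\theta_2)=(1-e)x^{p-1},\quad d\partial_2=(1-f)y^{q-1}.
\]
Each of the pairs $(\theta_1,\partial_1-z\theta_2)$ and $(\theta_2,\partial_2)$ satisfies the same relations as $(\theta,\partial)$. They therefore define maps of $\widetilde{L}$-graded dg-algebras $E_x\to E\leftarrow E_y$, and hence dg-functors $\cB_x\to\cB\leftarrow\cB_y$. The images of $a$ and $b$ are
\[
a=\partial_1-z\theta_2-(1-e)x^{p-2}\theta_1,\qquad b=\partial_2-(1-f)y^{q-2}\theta_2,
\]
and these satisfy $ab+ba=-z$.

The products $\theta_1^i\theta_2^ja^mb^n$ with exponents in $\{0,1\}$ form an $S$-basis of $E$. As a complex, $E$ is thus the tensor product of the Koszul resolution of $\C$ over $\C[x,y]$ with the free $\C[z]$-module on $1,a,b,ab$. It follows that the elements
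\begin{align}\label{basis}
(ab+ba)^k\,u,\qquad k\geq0,\quad u\in\{1,a,b,ab\},
\end{align}
form a basis of $H^*(E)$.

Now consider the algebra $H^*(E_x)*H^*(E_y)$, which has a basis of alternating words. Since $a^2$ and $b^2$ are scalars, $ab+ba$ is central in it. The span of the elements \eqref{basis} contains $1$ and is closed under left multiplication by $a$ and $b$, so it is the whole algebra. The map from this algebra to $H^*(E)$ takes a spanning family to a basis, and is therefore an isomorphism. Lemma \ref{recognise} now applies.
\end{proof}

\subsection{The A--side}
\begin{lem}\label{Afree}
There is a quasi-equivalence $\cA\simeq\cB_x*\cB_y$.
\end{lem}
\begin{proof}
By Lemmas \ref{words} and \ref{recognise}, and by symmetry, it suffices to construct an $A_\infty$-functor $\cB_x\to\cA$ which takes $K_x(l)$ to $\ell_l$, and each $a$ to a non-zero multiple of the corresponding chord.

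We first define objects $M_l\in\mf(\C[x],(1-e)x^p)$ to match the arcs $r_l$. If $e=1$, let $M_l=\C[x](l)$, with $\delta=0$. If $e=0$, the homotopy category is the stable category of graded $\C[x]/(x^p)$-modules, in which $K_x$ is the module $\C$. In this case, let $M_l=(\C[x]/(x^i))(l)$ for $l\in l_0+i\vec{x}+\Z\vec{c}$ and $0\leq i<p$, with $l_0$ as in Section \ref{halves}. In both cases there are exact triangles
\begin{align}\label{Btriangle}
M_{l-\vec{x}}\xrightarrow{\ x\ }M_l\longrightarrow K_x(l)\longrightarrow M_{l-\vec{x}}[1].
\end{align}

The cohomology category of the non-zero $M_l$ with $l\in I$ is the path category of a graded quiver whose arrows are the maps $x$. For $e=1$ this is immediate, and the quiver is a union of oriented cycles. For $e=0$ it is a union of linear $A_{p-1}$ quivers, by the classical fact that the proper non-zero submodules of $\C[x]/(x^p)$ form a tilting collection in its $\Z$-graded stable category.

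Since the quiver has no relations, a functor from its path category to a dg-category is defined by choosing an object for each vertex and a cocycle for each arrow. Applied to the $M_l$ and the maps $x$, this shows that the dg-category on the $M_l$ is formal. Applied to the $r_l$ and the maps $\rho$ in a dg-model of $\cW(\Sigma)$, it then gives an $A_\infty$-functor
\[
\Psi\colon\langle M_l\mid l\in I\rangle\to\cW(\Sigma),\qquad M_l\mapsto r_l,\quad x\mapsto\rho.
\]

Comparing cones gives isomorphisms $\Psi K_x(l)\cong\ell_l$ under which $\Psi$ takes \eqref{Btriangle} to \eqref{Atriangle}, up to signs. Through these, $\Psi$ restricts to a functor $\cB_x\to\cA$. By Theorem \ref{arcs}(ii) and (iv), each chord $a$ is, up to sign, a composite of maps from the triangles \eqref{Atriangle} and, if it is distinguished, of the inverses of two of them. It is therefore the image of an element of $\Hom^1(K_x(l),K_x(l-\vec{x}))=\C a$. As the chord is non-zero, $\Psi(a)$ is a non-zero multiple of it.
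\end{proof}

\section{Generators and Ext-finite objects}\label{sec:gen}
In this section we recover the two categories of Theorem \ref{main} from $\cA$ and $\cB$. On the A--side, we use the following variant of Seidel's argument in \cite[Lemma 5.4]{SeidelQuartic}.

\begin{lem}\label{nilpotent}
Let $\cN$ be a thick subcategory of $\cC=\langle\mathcal{Y}\rangle$. Suppose that every $Y\in\mathcal{Y}$ has an endomorphism $t$ of non-zero degree such that
\begin{enumerate}[(a)]
\item the cone of $t$ lies in $\cN$, and
\item $\Hom^*(N,Y)[t^{-1}]=0$ for all $N\in\cN$.
\end{enumerate}
Then $\cC^{\fin}\subseteq\cN$.
\end{lem}
\begin{proof}
Let $X\in\cC^{\fin}$ and $Y\in\mathcal{Y}$, and let $n$ be the degree of $t$. A morphism $X\to Y$ in the Verdier quotient $\cC/\cN$ has the form $u^{-1}\varphi$, where $\varphi\colon X\to Y'$, and $u$ lies in an exact triangle $N\to Y\xrightarrow{u}Y'$ with $N\in\cN$.

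For all large $k$, the map $N\to Y$ is killed by $t^k$, by (b). Hence $t^k=vu$ for some $v\colon Y'\to Y[kn]$. For large $k$ we also have $v\varphi\in\Hom(X,Y[kn])=0$. Thus $t^ku^{-1}\varphi=0$ in the quotient, where $t$ is invertible by (a), and so $u^{-1}\varphi=0$.

The same applies to all shifts of $X$. In $\cC/\cN$, the object $X$ is then orthogonal to a set of split-generators, so it is zero. This means that $X\in\cN$.
\end{proof}

Since localisation is exact, it is enough to check (b) on split-generators of $\cN$.

\begin{lem}\label{Afin}
We have $\cF(\Sigma)=\langle\cA\rangle^{\fin}$.
\end{lem}
\begin{proof}
First apply Lemma \ref{nilpotent} to $\langle\cA\rangle\subseteq\cW(\Sigma)$, with all the arcs of Section \ref{halves} as generators. For $\ell_l$, take $t=0$. For $r_l$, take
\[
t=\rho^g\colon r_l\to r_{l+g\vec{x}}=r_l[2g\alpha].
\]
Condition (a) follows from \eqref{Atriangle} and the octahedral axiom. If $e=0$, then $t$ factors through a zero object, so (b) is clear. If $e=1$, every chord from some $\ell_k$ to $r_l$ finishes with the chord $\ell_{l+\vec{x}}\to r_l[1]$. This is killed by $\rho$, since \eqref{Atriangle} is exact, and (b) follows. The arcs in the right half are treated in the same way. Hence $\cF(\Sigma)\subseteq\cW(\Sigma)^{\fin}\subseteq\langle\cA\rangle$, and so $\cF(\Sigma)\subseteq\langle\cA\rangle^{\fin}$.

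Now apply Lemma \ref{nilpotent} to $\cF(\Sigma)\subseteq\langle\cA\rangle$. Composing $g$ of the morphisms in Lemma \ref{poch} gives
\[
t\colon\ell_l\to\ell_{l+g\vec{z}}=\ell_l[2g\gamma],
\]
whose cone lies in $\cF(\Sigma)$. Condition (b) holds because $\gamma\neq0$ and $\Hom^*(N,\ell_l)$ is finite dimensional for $N\in\cF(\Sigma)$. Hence $\langle\cA\rangle^{\fin}\subseteq\cF(\Sigma)$.
\end{proof}

\begin{lem}\label{Bfin}
There is a quasi-equivalence $\perf Z_\w\simeq\langle\cB\rangle^{\fin}$.
\end{lem}
\begin{proof}
Perfect complexes are Ext-finite in $\coh Z_\w$, since $Z_\w$ is proper. Conversely, let $X$ be Ext-finite. For each point $i\colon\Spec\C\to Z_\w$, the derived fibre $i^*X$ is dual to $\Hom^*(X,i_*\C)$. It is therefore bounded, so $X$ is perfect. By Theorem \ref{orlov}, it remains to show that $\mf(S,\W)^{\fin}=\langle\cB\rangle^{\fin}$.

Let $X$ belong to either category, so that $\Hom^*(X,X)$ is finite dimensional. The elements $x^g,y^g,z^g$ act on $X$ as endomorphisms of positive cohomological degree. Hence $x^k,y^k,z^k$ act as zero for some $k$. We deduce that $X$ belongs to both categories.

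For any factorisation $Y$ and $j\in\{0,1\}$, the $S$-module $\bigoplus_{l\in L}\Hom^j(X,Y(l))$ is finitely generated and killed by $x^k,y^k,z^k$. It is thus finite dimensional. Since $[2]=(\vec{c}\,)$, this shows that $X\in\mf(S,\W)^{\fin}$.

To see that $X\in\langle\cB\rangle$, represent it by a bounded complex of $S/(\W)$-modules. As $x^k$ and $y^k$ act as zero, $X$ is a summand, in the quotient category, of the tensor product of this complex with the Koszul complex on $x^k,y^k$. The cohomology modules of the tensor product are killed by $x^k$ and $y^k$, so they are iterated extensions of finitely generated graded $\C[z]$-modules. Each of these has a finite resolution by sums of the modules $\C[z](l)$, which represent the $K(l)$.
\end{proof}

\section{Homological mirror symmetry for the Milnor fibre}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{Bfree} and \ref{Afree} give quasi-equivalences of $\Z$-graded $A_\infty$-categories
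\[
\cA\simeq\cB_x*\cB_y\simeq\cB.
\]
Since $\cW(\Sigma)$ and $\mf(S,\W)$ are closed under cones and summands, these extend to a quasi-equivalence $\langle\cA\rangle\simeq\langle\cB\rangle$. Any such equivalence preserves Ext-finite objects. By Lemmas \ref{Afin} and \ref{Bfin}, we conclude that
\[
\cF(\V)=\langle\cA\rangle^{\fin}\simeq\langle\cB\rangle^{\fin}\simeq\perf Z_\w.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAEKO}
M.~Abouzaid, D.~Auroux, A.~I. Efimov, L.~Katzarkov, and D.~Orlov, ``Homological mirror symmetry for punctured spheres,'' \emph{J. Amer. Math. Soc.} \textbf{26} (2013) 1051--1083.

\bibitem{BFK}
M.~Ballard, D.~Favero, and L.~Katzarkov, ``A category of kernels for equivariant factorizations, II: further implications,'' \emph{J. Math. Pures Appl.} \textbf{102} (2014) 702--757.

\bibitem{BH}
P.~Berglund and T.~H\"ubsch, ``A generalized construction of mirror manifolds,'' \emph{Nuclear Phys. B} \textbf{393} (1993) 377--391.

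\bibitem{Boc}
R.~Bocklandt, ``Noncommutative mirror symmetry for punctured surfaces,'' with an appendix by M.~Abouzaid, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016) 429--469.

\bibitem{CCJ}
C.-H. Cho, D.~Choa, and W.~Jeong, ``Berglund--H\"ubsch mirrors of invertible curve singularities via Floer theory,'' arXiv:2410.14678.

\bibitem{Dyc}
T.~Dyckerhoff, ``Compact generators in categories of matrix factorizations,'' \emph{Duke Math. J.} \textbf{159} (2011) 223--274.

\bibitem{Gam}
B.~Gammage, ``Mirror symmetry for Berglund--H\"ubsch Milnor fibers,'' arXiv:2010.15570.

\bibitem{GPS1}
S.~Ganatra, J.~Pardon, and V.~Shende, ``Covariantly functorial wrapped Floer theory on Liouville sectors,'' \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{131} (2020) 73--200.

\bibitem{GPS2}
S.~Ganatra, J.~Pardon, and V.~Shende, ``Sectorial descent for wrapped Fukaya categories,'' \emph{J. Amer. Math. Soc.} \textbf{37} (2024) 499--635.

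\bibitem{Hab1}
M.~Habermann, ``Homological mirror symmetry for invertible polynomials in two variables,'' arXiv:2003.01106.

\bibitem{Hab2}
M.~Habermann, ``Homological mirror symmetry for nodal stacky curves,'' arXiv:2101.12178.

\bibitem{HS}
M.~Habermann and J.~Smith, ``Homological Berglund--H\"ubsch mirror symmetry for curve singularities,'' \emph{J. Symplectic Geom.} \textbf{18} (2020) 1515--1574.

\bibitem{HKK}
F.~Haiden, L.~Katzarkov, and M.~Kontsevich, ``Flat surfaces and stability structures,'' \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{126} (2017) 247--318.

\bibitem{LPer}
Y.~Lekili and T.~Perutz, ``Arithmetic mirror symmetry for the $2$-torus,'' arXiv:1211.4632.

\bibitem{LP}
Y.~Lekili and A.~Polishchuk, ``Auslander orders over nodal stacky curves and partially wrapped Fukaya categories,'' \emph{J. Topol.} \textbf{11} (2018) 615--644.

\bibitem{LU}
Y.~Lekili and K.~Ueda, ``Homological mirror symmetry for Milnor fibers via moduli of $A_\infty$-structures,'' arXiv:1806.04345.

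\bibitem{Orlov}
D.~Orlov, ``Derived categories of coherent sheaves and triangulated categories of singularities,'' in \emph{Algebra, Arithmetic, and Geometry, Vol.~II}, Birkh\"auser, 2009, 503--531.

\bibitem{SeidelBook}
P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{SeidelGenus2}
P.~Seidel, ``Homological mirror symmetry for the genus two curve,'' \emph{J. Algebraic Geom.} \textbf{20} (2011) 727--769.

\bibitem{SeidelQuartic}
P.~Seidel, ``Homological mirror symmetry for the quartic surface,'' \emph{Mem. Amer. Math. Soc.} \textbf{236} (2015).

\end{thebibliography}
\end{document}
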